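\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\asym}{\operatorname{asymp}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\CC}{\mathcal{C}}

\title[The hybrid method from a bounded derivative]
{The Hybrid Method of Coefficient Asymptotics\\ from a Single Bounded Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Flajolet, Fusy, Gourdon,
Panario, and Pouyanne on the coefficients of the product of a singular
factor and a smooth factor. Once its radial expansions are subtracted,
the product has a bounded derivative of the appropriate order, and
Parseval's identity concludes. No interpolation, boundary integration,
or transfer theorem is needed, and the exponent of the error term is
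doubled. The original statement requires two adjustments, which are
shown by examples to be unavoidable.
\end{abstract}

\maketitle

\section*{Introduction}

Many infinite products met in enumeration grow only polynomially near
the unit circle, yet cannot be continued across it. The hybrid method of
Flajolet, Fusy, Gourdon, Panario, and Pouyanne~\cite{FFGPP} gives access
to their coefficients. The function is written as $f=PQ$, where $P$ has
finitely many singularities of log-power type on the circle and $Q$ has
$s$ continuous derivatives on the closed disc. The main result,
\cite[Theorem~2]{FFGPP}, asserts that the coefficients of $f$ can be read
from its expansions along the radii that end at the singularities
of~$P$. For a growth exponent $a\le0$, the error is $o(n^{-u_0})$, where
\begin{equation}\label{u0}
u_0=\left\lfloor\frac{s+\lfloor a\rfloor}{2}\right\rfloor .
\end{equation}

The original proof passes through an auxiliary theorem. There, $Q$ is
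approximated by a Hermite interpolation polynomial, the product is split
into four terms, the interpolation remainder is divided by a polynomial,
and the order of contact is balanced against the smoothness lost in the
division. Darboux's lemma bounds the error terms. A second argument then
exchanges the resulting approximation for the radial expansions.

The closest later work that we know is due to
Burnette~\cite[Lemma~2.4]{Burnette}, who treats the case where $P$ is
bounded and has expansions to all orders. He keeps the Hermite
polynomial~$H$, but avoids the division: Taylor's formula, Cauchy's
inequality, and Leibniz's rule show that $P(Q-H)$ is smooth. He then
applies Darboux's lemma to $P(Q-H)$ and the transfer theorem of Flajolet
and Odlyzko~\cite{FlOd} to $PH$.

We use the same Leibniz estimate, and show that little else is needed,
even when $P$ is unbounded and has only a finite expansion. The point is
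to subtract the radial expansions from $f$ at once, and to prove only
that one derivative of the difference is \emph{bounded}. Since
boundedness is a local property, each singularity can be handled with
its own Taylor polynomial, and interpolation disappears. Parseval's
identity then accounts for the whole error. It replaces Darboux's lemma,
the transfer theorem, and all estimates of coefficients of log-power
functions. The argument also allows $s+\lfloor a\rfloor$ in place of
$u_0$, when $P$ is expanded that far. (The subtraction of one comparison
function per singularity goes back to Darboux~\cite{Darboux};
see~\cite[pp.~309--310]{Olver}.)

One caveat concerns the statement itself.\footnote{We refer throughout to
the arXiv version of June 2006. We have not compared it with the journal
text, and claim no priority for the adjustments.} Taken literally, it is
false, for two reasons. First, it imposes the growth condition on $f$,
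whereas its proof uses that condition for~$P$. Second, it does not exclude
the range $s+a<-1$, where the error term grows with~$n$ and the radial
expansions need not exist. We prove the theorem with the condition
on~$P$ for all $s+a\ge-1$, which includes every case with $u_0\ge0$. We
also prove it with the condition on~$f$, under a sharp bound on the order
of vanishing of~$Q$.

\smallskip
{\bf Plan of the paper.} Section~\ref{prelim-sec} fixes the notation and
proves two elementary lemmas. The proof of the hybrid method occupies
Section~\ref{hybrid-sec}. Section~\ref{examples-sec}, on which the proof
does not depend, contains the counterexamples.
Section~\ref{conc-sec} closes with a few remarks.

\section{Radial expansions and indented domains}\label{prelim-sec}

The notions below are those of~\cite{FFGPP}. We write $D$ for the open
unit disc, and fix a finite nonempty set $Z$ of points of the unit
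circle. When a point $\zeta\in Z$ is under discussion, we set
\[
w=1-z/\zeta,
\]
so that $|w|=|z-\zeta|$, and $O(w^t)$ stands for $O(|w|^t)$ as
$z\to\zeta$. An estimate is \emph{radial} if it is asserted only for
$w\to0^+$.

\begin{definition}
A function $h$ analytic in $D$ has \emph{global order} $a\le0$ if
$h(z)=O((1-|z|)^a)$ in $D$. It is \emph{$\CC^s$-smooth}, for an integer
$s\ge0$, if $h,h',\dots,h^{(s)}$ extend continuously to $\overline D$.
\end{definition}

\subsection{Log-power functions}
A \emph{monomial} at $\zeta$ is a function $w^\alpha(\log 1/w)^k$, with
$\alpha$ real and $k$ a nonnegative integer. Principal branches are used,
so that it is analytic in the plane slit along $\zeta\cdot[1,\infty)$. We
call it \emph{$t$-negligible} if $\alpha>t$, or if $\alpha=t$ and $k=0$.

\begin{definition}
A \emph{log-power function} at $\zeta$ is a finite linear combination of
monomials at $\zeta$. The \emph{radial expansion} $\asym(f,\zeta,t)$ of
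order $t$ is the log-power function $B$ with fewest monomials such that
$f=B+O(w^t)$ radially, if there is one.
\end{definition}

\begin{lemma}[Comparison of monomials]\label{scale-lem}
A log-power function is radially $O(w^t)$ if and only if all its
monomials are $t$-negligible. It is then $O(w^t)$ in the slit plane.
\end{lemma}

\begin{proof}
Along the radius, the ratio of two distinct monomials tends to $0$ or
$\infty$, so a nonzero log-power function is asymptotic to its largest
term. A monomial is radially $O(w^t)$ exactly when it is $t$-negligible.
The bound persists in the slit plane, where $|\arg w|<\pi$.
\end{proof}

Suppose that $f=B+O(w^t)$ radially, where $B$ is a log-power function
with no $t$-negligible monomial. By the lemma, any other such
approximation is obtained by adding $t$-negligible monomials to $B$.
Hence $B=\asym(f,\zeta,t)$.

\subsection{Derivatives in an indented domain}
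For fixed $R>1$ and $0<\phi<\pi/2$, put
\[
\Delta=\{z:\ |z|<R,\ z\ne1,\ |\arg(z-1)|>\phi\},
\qquad
\DD=\bigcap_{\zeta\in Z}\zeta\cdot\Delta .
\]
The open set $\DD$ contains $\overline D\setminus Z$, and log-power
functions at points of $Z$ are analytic in it. The following fact is
classical; compare~\cite[Theorem~VI.8]{FlSe}.

\begin{lemma}[Cauchy's estimate]\label{cauchy-lem}
Let $h$ be analytic in $\DD$, with $h=O(w^t)$ as $z\to\zeta$ in $\DD$.
Then $h^{(k)}=O(w^{t-k})$ as $z\to\zeta$ in $D$, for every $k\ge0$.
\end{lemma}

\begin{proof}
A point $z\in D$ is at distance at least $|w|\cos\phi$ from the sector
removed at~$\zeta$. For $z$ near $\zeta$, the closed disc with centre $z$
and radius $\frac12|w|\cos\phi$ therefore lies in $\DD$. Its points are at
distance between $\frac12|w|$ and $\frac32|w|$ from $\zeta$, so that $h$
is $O(w^t)$ on it. Apply Cauchy's inequality to this disc.
\end{proof}

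\section{The hybrid method}\label{hybrid-sec}

\subsection{The basic estimate}
We first state the result under exactly the bounds that the proof uses.

\begin{theorem}\label{basic-thm}
Let $f=PQ$, and let $u\le s$ be integers, with $s\ge0$. Assume that:
\begin{itemize}
\item[${\bf C}_1$:] $Q$ is $\CC^s$-smooth.
\item[${\bf C}_2$:] $P$ is analytic in $\DD$, and at each $\zeta\in Z$
there is a log-power function $\sigma_\zeta$ such that
$P=\sigma_\zeta+O(w^u)$ in $\DD$.
\item[${\bf C}_3$:] At each $\zeta\in Z$, one has $P=O(w^{u-s})$ in $\DD$.
\end{itemize}
Then $f$ has a radial expansion of order $u$ at each $\zeta\in Z$, and
\begin{equation}\label{main}
[z^n]f(z)=[z^n]\sum_{\zeta\in Z}\asym(f,\zeta,u)+o(n^{-u}).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\zeta\in Z$, and let $T=\sum_{k<s}Q^{(k)}(\zeta)(z-\zeta)^k/k!$ and
$S=Q-T$. The derivative $S^{(s)}$ is bounded, and those of lower order
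vanish at $\zeta$. Integrating along the segment from $\zeta$ to
$z\in D$ gives
\begin{equation}\label{taylor}
S^{(k)}=O(w^{s-k})\qquad(0\le k\le s).
\end{equation}

\smallskip
---~\emph{The radial expansion.}
Let $A_\zeta$ be the log-power function $\sigma_\zeta T$ with its
$u$-negligible monomials deleted. Then
\begin{equation}\label{split}
f-A_\zeta=E+PS,\qquad\hbox{where}\quad
E=(P-\sigma_\zeta)T+(\sigma_\zeta T-A_\zeta).
\end{equation}
The function $E$ is analytic in $\DD$, and is $O(w^u)$ there by
${\bf C}_2$ and Lemma~\ref{scale-lem}. By ${\bf C}_3$ and~\eqref{taylor},
$PS$ is $O(w^u)$ in $D$. Hence $f-A_\zeta=O(w^u)$ in $D$, and
$A_\zeta=\asym(f,\zeta,u)$. It remains to estimate the coefficients $g_n$
of
\[
g=f-\sum_{\zeta\in Z}A_\zeta .
\]

\smallskip
---~\emph{The coefficients, for $u\ge0$.}
Differentiate~\eqref{split} $u$ times. Lemma~\ref{cauchy-lem}, applied to
$E$ and to $P$, together with~\eqref{taylor}, gives
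\[
(f-A_\zeta)^{(u)}
=E^{(u)}+\sum_{k=0}^u\binom uk P^{(k)}S^{(u-k)}
=O(1)+\sum_{k=0}^u O\bigl(w^{u-s-k}\,w^{s-u+k}\bigr)=O(1)
\]
as $z\to\zeta$ in $D$. The $A_\eta$ with $\eta\ne\zeta$ are analytic at
$\zeta$, so $g^{(u)}$ is bounded near~$\zeta$. It is also bounded near any
point of $\overline D\setminus Z$, since $P$ and all the $A_\eta$ are
analytic there and $u\le s$. By compactness, $|g^{(u)}|\le M$ in $D$ for
some~$M$. Parseval's identity on $|z|=r$, with $r\to1^-$, yields
\[
\sum_{n\ge u}\bigl|n(n-1)\cdots(n-u+1)\,g_n\bigr|^2\le M^2 .
\]
The general term tends to $0$, that is, $g_n=o(n^{-u})$.

\smallskip
---~\emph{The coefficients, for $u<0$.}
No derivative is needed here. Since $f-A_\zeta=O(w^u)$, the same
compactness argument gives $g=O\bigl(\sum_\zeta|z-\zeta|^u\bigr)$ in $D$.
On the circle $|z|=r=1-1/n$, one has
$|z-\zeta|^u\le n^{-u-1}|z-\zeta|^{-1}$, and the mean of $|z-\zeta|^{-2}$
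is $1/(1-r^2)\le n$. Parseval's identity gives
$|g_n|^2r^{2n}=O(n^{-2u-1})$, so that $g_n=O(n^{-u-1/2})$.
\end{proof}

\subsection{Global order}
To recover the formulation of~\cite{FFGPP}, we have only to deduce
${\bf C}_3$ from a condition of global order.

\begin{theorem}[Hybrid method]\label{hybrid-thm}
Let $f=PQ$, with $P,Q$ analytic in $D$. Let $a\le0$ be real and let $u$ be
an integer. Assume that:
\begin{itemize}
\item[${\bf D}_1$:] $Q$ is $\CC^s$-smooth.
\item[${\bf D}_2$:] $P$ continues analytically to $\DD$. For some
$t_0\ge0$, at each $\zeta\in Z$ there is a log-power function
$\sigma_\zeta$ such that $P=\sigma_\zeta+O(w^{t_0})$ in $\DD$.
\item[${\bf D}_3$:] $u\le t_0$, and one of the following holds:
\begin{itemize}
\item[$(i)$] $P$ has global order $a$, and $u\le s+a$;
\item[$(ii)$] $f$ has global order $a$, and for each $\zeta\in Z$ there is
a $d\in\{0,\dots,s\}$ with $Q^{(d)}(\zeta)\ne0$ and $u\le s+a-d$.
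\end{itemize}
\end{itemize}
Then $f$ has a radial expansion of order $u$ at each $\zeta\in Z$,
and~\eqref{main} holds.
\end{theorem}

\begin{proof}
Fix $\zeta\in Z$. In case $(i)$, put $b=a$. In case $(ii)$, take $d$
minimal and put $b=a-d$; Taylor's formula then gives $Q\sim cw^d$ with
$c\ne0$. In both cases $P=O(w^b)$ radially, and $u-s\le b\le0\le t_0$. By
${\bf D}_2$, the same radial bound holds for $\sigma_\zeta$. By
Lemma~\ref{scale-lem}, it holds in $\DD$ for $\sigma_\zeta$, and hence
for~$P$. This gives ${\bf C}_3$, and Theorem~\ref{basic-thm} applies.
\end{proof}

The statement in~\cite[Theorem~2]{FFGPP} assumes ${\bf D}_1$, ${\bf D}_2$,
$t_0>u_0$, and global order $a$ for~$f$; its conclusion is ours with
$u=u_0$. If $s+a\ge-1$, the integer $N=s+\lfloor a\rfloor$ is at least
$-1$, and so
\[
u_0=\lfloor N/2\rfloor\le N\le s+a .
\]
Thus case~$(i)$ proves that statement with the growth condition placed
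on~$P$, as its proof in~\cite{FFGPP} requires. Case~$(ii)$ proves it with
the condition on~$f$ whenever $Q$ vanishes to order at most $s+a-u_0$ at
the points of $Z$, in particular when $Q$ has no zero in~$Z$.

\section{Two counterexamples}\label{examples-sec}

In this section $Z=\{1\}$ and $P$ is a power of $1-z$, so that
${\bf D}_2$ holds for every~$t_0$.

\subsection{The growth of $f$ alone is not enough}
Consider
\[
f(z)=\exp\left(-\frac{1+z}{1-z}\right),\qquad
P(z)=(1-z)^{-9},\qquad Q(z)=(1-z)^9f(z).
\]
Since $|f|<1$ in $D$, the function $f$ has global order $a=0$. Also
$Q^{(k)}=O((1-z)^{9-2k})$ in $D$, so $Q$ is $\CC^4$-smooth, and $u_0=2$.
All radial expansions of $f$ at $1$ are zero. The literal statement
of~\cite[Theorem~2]{FFGPP} would therefore give $[z^n]f=o(n^{-2})$, and
$f$ would extend continuously to $\overline D$. But $f$ tends radially to
$0$ at $1$, while $|f|=1$ on the rest of the unit circle.

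\subsection{The range of $u$}
Neither of the bounds $u\le s+a$ and $u\le s+a-d$ in ${\bf D}_3$ can be
relaxed.

\begin{proposition}
Let $a\le0$, and let $d,s,u$ be integers with $0\le d\le s$ and
$u>s+a-d$. There exist $P$ of global order $a-d$ and $Q$ with
$Q^{(d)}(1)\ne0$, satisfying ${\bf D}_1$ and ${\bf D}_2$ for every $t_0$,
such that $f=PQ$ has global order $a$ but no radial expansion of order
$u$ at~$1$.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ so that $\beta=s+a-d+\varepsilon<u$. With $w=1-z$
and $i=\sqrt{-1}$, take
\[
P=w^{a-d},\qquad Q=w^d+w^{s+\varepsilon+i},\qquad f=w^a+w^{\beta+i}.
\]
As $|w^i|$ is bounded in $D$ and $\beta>a$, all the hypotheses are
satisfied. If $f$ had a radial expansion $B$ of order $u$, the log-power
function $B-w^a$ would be radially asymptotic to $w^{\beta+i}$. It is also
asymptotic to its largest term, whose argument is constant for
$0<w<1$. This is impossible, since $w^i$ has no limit as $w\to0^+$.
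\end{proof}

When $s+a<-1$, the integer $N=s+\lfloor a\rfloor$ is at most $-2$, and
$u_0\ge N+1>s+a$. The case $d=0$ of the proposition then shows that the
conclusion with $u=u_0$ fails, even for $P$ of global order $a$. The
restriction $s+a\ge-1$ is therefore necessary.

\section{Conclusion}\label{conc-sec}

The hybrid method rests on a cancellation of exponents in Leibniz's
rule: moving one derivative from $S$ to $P$ gains a power of $w$ in one
factor and loses it in the other. An error $o(n^{-u})$ consequently
requires only $u-\lfloor a\rfloor$ derivatives of $Q$, against the
$2u-\lfloor a\rfloor$ called for by~\eqref{u0}. Analytic continuation of
$P$ beyond the circle serves only to bound derivatives inside the disc,
and every coefficient estimate is made there. For $u\ge0$, the proof also
gives a little more than~\eqref{main}: the errors, multiplied by $n^u$,
are square-summable.

\end{document}
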